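# Joint Community Recovery and Graph Matching in Correlated Stochastic Block Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study community recovery from edge-correlated stochastic block models with a hidden vertex correspondence and polynomially many communities. We determine the sharp information-theoretic threshold, at which the recoverable fraction of labels jumps from zero to one. We also determine the optimal fraction of matched vertices on each side of it. The results cover any fixed number of graphs subsampled from a dense parent, and two graphs subsampled from a parent of polynomial density. They show that each task lowers the threshold of the other. In particular, there is an open region of parameters where no single graph reveals a positive fraction of the labels, and edge correlation alone cannot match a positive fraction of the vertices, yet almost all labels and almost all matches can be recovered jointly.

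## 1 Introduction

Several networks on the same individuals should reveal more about their communities than one network does. When the vertices are anonymous, using the additional networks involves a second inference problem, graph matching. Rácz and Sridhar [RS21] and Gaudio, Rácz, and Sridhar [GRS22] initiated the study of how these two problems interact. The latter found the threshold for exact recovery of two communities from two correlated graphs, and asked what happens with more communities, more graphs, and weaker notions of recovery.

The algorithms in this line of work start by solving one task, at least approximately, without help from the other. We show that with many communities the two tasks can be solvable together when neither is solvable separately, and we determine exactly when this happens.

### 1.1 Community recovery in correlated stochastic block models

**Correlated SBMs.** Each $v\in[n]$ receives an independent uniform label $\sigma_*(v)\in[k]$. Put $m=n/k$. A parent graph joins each pair independently, with probability $p$ if the labels agree and $q$ otherwise. The graphs $G_1',\dots,G_K'$ are independent subsamples of the parent, each keeping every edge with probability $s$. Let $\pi_*^1$ be the identity, and let $\pi_*^2,\dots,\pi_*^K$ be independent uniform permutations. We observe $Y=(G_1,\dots,G_K)$, where $G_i$ is $G_i'$ with each $v$ renamed $\pi_*^i(v)$. The parameters are known.

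**The two tasks.** Estimators are scored by

$$\mathsf{ov}(\widehat\sigma,\sigma_*)=\max_{\varphi\in\mathcal S_k}\frac{|\{v:\varphi(\widehat\sigma(v))=\sigma_*(v)\}|}{n},\qquad \mathsf{ov}(\widehat\pi,\pi_*^i)=\frac{|\{v:\widehat\pi(v)=\pi_*^i(v)\}|}{n}.$$

Recovery is *almost exact* if the overlap tends to $1$ in probability.

**Many communities.** For bounded $k$, the labels have entropy $O(n)$, which is negligible next to the entropy $n\log n$ of a permutation. The two are comparable when $k$ is polynomial in $n$. Throughout, $K$ is fixed and

$$k=n^{\chi+o(1)},\qquad q=n^{-\alpha+o(1)},\qquad q\le p\le qn^{o(1)},\qquad \limsup q<1, \tag{1.1}$$

where $\chi>0$, $\alpha\ge0$ and $\alpha+\chi<1$. We measure the community signal in one graph by

$$x:=\lim_{n\to\infty}\frac{ms\,\big(p\log(p/q)-p+q\big)}{2\log n}\in[0,\infty). \tag{1.2}$$

**The matching signal.** We take $s$ on the scale where graph matching has its transition, and encode the matching signal by a probability measure $\nu$. There are two regimes.

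- **(D) Dense parent.** Here $\alpha=0$ and $K\ge1$. We assume that
$$y:=\lim_{n\to\infty}\frac{nqs^2\big(\log(1/q)-1+q\big)}{2\log n}\in[0,\infty),$$
and $\nu$ is the point mass at $Ky/2$.
- **(S) Sparse parent.** Here $\alpha>0$, $K\le2$, and $nqs^2\to c\in(0,\infty)$. The measure $\nu$ is the law of $\alpha$ times the limiting balanced load of $G(n,c/n)$.

Balanced loads are recalled in Section 2. Their limit law is computed by a distributional fixed-point equation [AS16, Theorem 2].

If $x>0$, these scalings force $\chi\le(1-\alpha)/2$, so the assumption $\alpha+\chi<1$ is automatic. Conversely, if $\chi<(1-\alpha)/2$, then all positive values of $x$ and of $y$ (or $c$) are attained by tuning $p$ and $s$.

### 1.2 Results

Define

$$\Phi(t):=\int(w-t)_+\,d\nu(w),\qquad \Gamma:=\Phi(1-\chi)-\Phi(1)\in[0,\chi].$$

The threshold for community recovery is

$$x_*:=\chi-\Big(1-\frac1K\Big)\Gamma=\chi-\Big(1-\frac1K\Big)\int_{1-\chi}^{1}\nu\big((t,\infty)\big)\,dt. \tag{1.3}$$

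Set $t_*:=1-\chi$ if $x>x_*$, and $t_*:=1$ if $x<x_*$. We begin with achievability.

**Theorem 1.1.** *Assume (1.1), (1.2), and (D) or (S), and let $x\ne x_*$.*

1. *If $x>x_*$, then almost exact community recovery is possible.*
2. *For each $i\ge2$, some estimator satisfies $\mathsf{ov}(\widehat\pi,\pi_*^i)\ge\nu((t_*,\infty))-o(1)$ with high probability.*

The converse excludes recovery of any positive fraction of the labels.

**Theorem 1.2.** *Under the same assumptions, the following hold.*

1. *If $x<x_*$, then every estimator satisfies $\mathsf{ov}(\widehat\sigma,\sigma_*)\to0$ in probability.*
2. *For each $i\ge2$, every estimator satisfies $\mathsf{ov}(\widehat\pi,\pi_*^i)\le\nu([t_*,\infty))+o(1)$ with high probability.*

The bounds on matching agree unless $t_*$ is an atom of $\nu$. In regime (D), with $K\ge2$ and $w:=Ky/2$, the theorems give the following phase diagram away from its boundaries. Each task is either solved almost exactly or has overlap tending to zero.

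| Matching signal | Communities are recoverable | Matching is recoverable |
|---|---|---|
| $w<1-\chi$ | iff $x>\chi$ | never |
| $1-\chi<w<1$ | iff $Kx+(K-1)w>K-1+\chi$ | iff $Kx+(K-1)w>K-1+\chi$ |
| $w>1$ | iff $x>\chi/K$ | always |

The middle row contains the region announced in the abstract.

**Corollary 1.3.** *In regime (D), suppose that $K\ge2$ and*

$$x<\chi,\qquad w<1,\qquad Kx+(K-1)w>K-1+\chi.$$

*Then:*

1. *No estimator based on $G_1$ alone recovers a positive fraction of the labels.*
2. *If the communities are removed by setting $p=q$, no estimator based on all $K$ graphs matches a positive fraction of the vertices.*
3. *The labels and all the permutations can be recovered almost exactly from $Y$.*

*Proof.* Apply Theorem 1.2 with $K=1$, where $x_*=\chi$, and then with $x=0$. For the last claim, the hypotheses give $w>1-\chi$ and $x>x_*$, so Theorem 1.1 applies. ∎

For example, take $K=2$, $p=2/3$, $q=1/4$, $k=\lfloor\sqrt{n/\log n}\rfloor$ and $s=\sqrt{11\log n/n}$. Then $\chi=1/2$, $x\approx0.39$ and $w\approx0.87$, so the corollary applies. As $w\uparrow1$, the required community signal falls to a fraction $1/K$ of the single-graph threshold, although the correlation alone still matches nothing.

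Regime (S) with $K=2$ has an analogous region. Suppose that the top of the support of $\nu$ lies in $(1-\chi,1)$ and that $x_*<x<\chi$. Then claims 1 and 2 of the corollary hold, yet $Y$ reveals almost all labels and a positive fraction of the matching.

### 1.3 Overview of algorithms and proofs

**Two competing explanations.** Measure information in units of $\log n$ per vertex. A label costs $\chi$, and each graph supplies $x$ towards its own labels. A match costs $1$, but only $1-\chi$ once the labels are known in both graphs. Each vertex supplies an amount with law $\nu$ towards each of its $K-1$ matches.

Explaining the data by matches alone therefore gains $(K-1)\Phi(1)$. Explaining them by labels and matches gains $K(x-\chi)+(K-1)\Phi(1-\chi)$. These are equal at $x=x_*$. This accounting resembles Slepian–Wolf coding [SW73].

**Excluding all other explanations.** The main work is to control hypotheses that are partly correct, or whose wrong labels and wrong matches reinforce each other. We split the likelihood of a hypothesis into the part it shares with the truth and a remainder. An orthogonal expansion shows that the remainder has negligible expectation on the $n\log n$ scale. For a sparse parent, short edge orbits of the permutation obstruct this bound, and we pay for each with the entropy of one vertex cycle.

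**All or nothing.** One might hope to label only the well-matched vertices, whose labels are cheaper. However, the gain from labeling a fraction $f$ of a community is quadratic in $f$. We show that the discounted cost is at least $x_*f^2$, which rules out intermediate phases.

### 1.4 Related work

**Correlated SBMs.** The model was introduced in [OGE16]. Exact recovery with two communities is settled in [RS21, GRS22] for two graphs and in [RZ24] for more graphs. Yang and Chung [YC23] allow many communities, and recover them after exact matching. Community structure has also been used in efficient algorithms for matching [YSC23, CR24] and for correlation detection [CDGL25], in regimes where it is already accessible from one graph. In Corollary 1.3, neither starting point is available.

**Graph matching.** The closest results concern $p=q$ and $K=2$. Wu, Xu, and Yu [WXY22] found the threshold $y=1$ for a dense parent. Ding and Du [DD23] found the threshold for a sparse parent, and Du [Du25] expressed the optimal matched fraction through balanced loads. For $\alpha<1$, the case $x=0$ of our theorems recovers these partial recovery results, with a short proof.

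The condition $Ky/2=1$ is the analogue of the Gaussian threshold in [VM25]. Vassaux [Vas26] treats sparse inhomogeneous models. The works [YG26, HTY26] combine graphs with *observed* vertex attributes, whereas our labels are latent.

We take the use of balanced loads from [Du25]. Our treatment of edge orbits builds on the orbit pseudoforests of [WXY23].

**Many communities.** For a single graph, see [CX16, BMNN16, CMSW25]. The value $x=\chi$ is the natural first-moment threshold, and we use the case $K=1$ only as a benchmark.

### 1.5 Discussion and future work

- **Bounded degrees.** When $x>0$, our assumptions make the observed graphs have polynomial degree. Bounded-degree graphs with polynomially many communities have $p/q$ polynomially large and are not covered.
- **Efficient algorithms.** Our estimator takes exponential time. We make no computational claims.
- **Exact recovery.** We do not determine when the remaining $o(n)$ errors can be removed.
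- **Other parameters.** We do not treat $K\ge3$ with a sparse parent, the case $p<q$, correlations above the scales in (D) and (S), or the point $x=x_*$.

### 1.6 Notation

Logarithms are natural, and "whp" means with probability tending to one. Error terms are uniform over the sets, partitions and hypotheses under discussion. Put $\delta:=1/\log n$. A labeling is *balanced* if all $k$ classes have size in $[(1-\delta)m,(1+\delta)m]$. By Chernoff's bound, $\sigma_*$ is balanced whp. The letter $C$ ranges over the true communities. For a partition $\mathcal Q$ of $[n]$, let

$$\ell(\mathcal Q):=\frac1{nm}\sum_{B\in\mathcal Q}|B|^2.$$

Our assumptions imply

$$nqs^2=O(\log n),\qquad s\le n^{-(1-\alpha)/2+o(1)},\qquad mps^2\le n^{-\chi+o(1)},\qquad mq\to\infty. \tag{1.4}$$

### 1.7 Organization

Section 2 gives the estimator and a theorem describing its output. Section 3 collects preliminary estimates, and Section 4 proves that theorem. Sections 5 and 6 deduce Theorems 1.1 and 1.2.

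## 2 The recovery algorithm

A *hypothesis* is a tuple $X=(\sigma,\pi^1,\dots,\pi^K)$ with $\pi^1$ the identity. The truth is $X_*$, and each hypothesis has prior mass $\mathbb P(X)=k^{-n}(n!)^{-(K-1)}$. Let $\mathbb Q$ be the law of $K$ independent copies of $G(n,qs)$, and put

$$L(X):=\frac{\mathbb P(Y\mid X_*=X)}{\mathbb Q(Y)},\qquad Z:=\sum_X\mathbb P(X)L(X)=\frac{\mathbb P(Y)}{\mathbb Q(Y)}.$$

**Algorithm 1 (Joint recovery).** Given $Y$, draw $X$ with probability $\mathbb P(X)L(X)/Z$. Output its labeling and its permutations.

To describe the output, we attach a weight $w_v$ to each vertex of $G_1$. In regime (D), set $w_v:=Ky/2$. When $K=1$ the weights play no role.

For regime (S), recall balanced loads [Haj90]. An *allocation* on a graph splits one unit of mass from each edge between its endpoints, and the *load* of a vertex is the mass it receives. The allocation is *balanced* if every edge whose endpoints have different loads gives all its mass to the endpoint with smaller load. Balanced allocations exist and all induce the same loads. By [AS16, Theorem 1], the empirical distribution of these loads converges weakly along any locally convergent graph sequence whose limit has finite mean degree, and its limit depends only on the local limit. This defines the limiting load of $G(n,c/n)$.

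In regime (S) with $K=2$, let $H:=G_1'\cap G_2'$. Form $H_0$ by deleting each intra-community edge of $H$ independently with probability $1-q/p$. Then $H_0\sim G(n,qs^2)$ is independent of $\sigma_*$. Let $w_v$ be $\alpha$ times the balanced load of $v$ in $H_0$.

**Theorem 2.1.** *Let $x\ne x_*$. Let $X$ be drawn by Algorithm 1, and let $\mathcal Q^1$ be the common refinement of the partitions given by $\sigma$ and $\sigma_*$.*

1. *In probability, $\ell(\mathcal Q^1)\to1$ if $x>x_*$, and $\ell(\mathcal Q^1)\to0$ if $x<x_*$.*
2. *Fix $\eta>0$ and $i\ge2$. Whp, all but $o(n)$ vertices with $w_v>t_*+\eta$ satisfy $\pi^i(v)=\pi_*^i(v)$, and all but $o(n)$ vertices with $w_v<t_*-\eta$ satisfy $\pi^i(v)\ne\pi_*^i(v)$.*

## 3 Preliminary results

In Sections 3 and 4 we rename the vertices of each $G_i$ so that $\pi_*^i$ is the identity. Thus $\pi^i$ stands for $(\pi_*^i)^{-1}\circ\pi^i$. Write $A^i_e$ for the indicator that the pair $e$ is an edge of $G_i'$.

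### 3.1 The likelihood of one pair

For a hypothesis $X$, the *$X$-site* of a pair $e$ is the vector $a_e=(A^i_{\pi^i(e)})_{i\le K}$. The *true sites* are those of $X_*$. For $a\in\{0,1\}$, define

$$\bar a:=\frac{a-qs}{\sqrt{qs(1-qs)}},\qquad \gamma:=\frac{s}{\sqrt{qs(1-qs)}},\qquad \mu:=(p-q)\gamma,\qquad \rho:=q(1-q)\gamma^2\le s.$$

Under $\mathbb Q$, the variables $\bar A^i_e$ are independent with mean $0$ and variance $1$. If a parent edge has indicator $\xi\sim\mathrm{Bern}(r)$, its site has $\mathbb Q$-density

$$T(a)=\mathbb E\prod_{i=1}^K\big(1+(\xi-q)\gamma\,\bar a_i\big). \tag{3.1}$$

Write $T^{\rm in}$ for $r=p$ and $T^{\rm out}$ for $r=q$. Then $L(X)$ is the product over $e$ of $T^{\rm in}(a_e)$ or $T^{\rm out}(a_e)$, according to whether $e$ lies within a class of $\sigma$.

Put $\lambda(a):=\log(1+\mu\bar a)$ and $\kappa(a,a'):=\log(1+\rho\,\bar a\,\bar a')$. For $M\subseteq[K]$ and $\mathcal E\subseteq\binom{[K]}2$, let

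$$D_{M,\mathcal E}(a):=1+\mu\sum_{i\in M}\bar a_i+\rho\sum_{ij\in\mathcal E}\bar a_i\bar a_j,\qquad F_{M,\mathcal E}(a):=\sum_{i\in M}\lambda(a_i)+\sum_{ij\in\mathcal E}\kappa(a_i,a_j).$$

If $a$ has $t$ ones, define

$$\varepsilon^{\rm out}(a):=\begin{cases}qs^3&t=0,\\ s^{(3-t)_+}&t\ge1,\end{cases}\qquad \varepsilon^{\rm in}(a):=\begin{cases}ps^2&t=0,\\ s^{(2-t)_+}&t\ge1.\end{cases}$$

Note that $\varepsilon^{\rm out}\le\varepsilon^{\rm in}$.

**Lemma 3.1.** *For large $n$, $D_{M,\mathcal E}\ge1/2$. With "all" denoting $\binom{[K]}2$,*

$$|\log T^{\rm out}-F_{\emptyset,\rm all}|+|\log D_{\emptyset,\mathcal E}-F_{\emptyset,\mathcal E}|=O(\varepsilon^{\rm out}\log n),$$

$$|\log T^{\rm in}-F_{[K],\rm all}|+|\log D_{M,\mathcal E}-F_{M,\mathcal E}|=O(\varepsilon^{\rm in}\log n).$$

*Proof.* The individual terms take the values

$$\mu\bar1=\frac pq-1,\qquad \mu\bar0=-\frac{(p-q)s}{1-qs},\qquad \rho\bar1\bar1=\frac1q-1,\qquad \rho\bar1\bar0=-\rho,\qquad \rho\bar0\bar0=\frac{\rho qs}{1-qs}.$$

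The negative ones are $O(s)$, so $D_{M,\mathcal E}\ge1/2$. Also, $T=rq^{-t}(1-\rho)^{K-t}$ for $t\ge1$, and $T=(1-r+r(1-s)^K)/(1-qs)^K$ for $t=0$. All the logarithms are therefore $O(\log n)$, which settles the cases where $\varepsilon=1$.

Consider the first line. For $t=0$, we have $\log T^{\rm out}=\binom K2q(1-q)s^2+O(qs^3)$ and $\kappa(0,0)=q(1-q)s^2+O(qs^3)$. For $t=1$, we have $\log T^{\rm out}=(K-1)\kappa(1,0)$, and the remaining terms of $F$ are $O(s^2)$. In these two cases the nonconstant terms of $D_{\emptyset,\mathcal E}$ are $O(qs^2)$ and $O(s)$ respectively, so $\log D-F$ is of the order of their square. For $t=2$, each expression is $\log(1/q)+O(s)$ or $O(s)$, according to whether the two ones form a pair in the relevant set.

For the second line, take $M=[K]$ in the case of $T^{\rm in}$. For $t=0$, each expression is $-|M|(p-q)s+O(ps^2)$. For $t=1$, each is $\log(p/q)+O(s)$ or $O(s)$, according to whether the position of the one is in $M$. ∎

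Let $\mathrm{Err}(X)$ be the sum of $\varepsilon^{\rm in}(a_e)$ over pairs within classes of $\sigma$, plus the sum of $\varepsilon^{\rm out}(a_e)$ over the other pairs. Call $X$ *typical* if $\sigma$ is balanced and $\mathrm{Err}(X)\le n/\log n$. For typical $X$, the errors in Lemma 3.1 sum to $O(n)$.

**Lemma 3.2.** *Both $X_*$ and the output of Algorithm 1 are typical whp.*

*Proof.* A true site has $t\ge1$ ones with probability $O(rs^t)$. By (1.4),

$$\mathbb E\,\mathrm{Err}(X_*)=O(n^2qs^3+nmps^2)\le n^{1-\Omega(1)}.$$

Apply Markov's inequality. Typicality is a property of the hypothesis and the observed graphs, and a posterior sample has the same joint law with $Y$ as $X_*$. ∎

### 3.2 The gain from correct labels and correct matches

We use the following consequence of Bernstein's inequality and a union bound.

> **(B)** Suppose that independent variables have ranges of length $o(\log n)$, uniformly, and total variance $o(n\log^2n)$. For any fixed family of $e^{O(n)}$ index sets, whp all the corresponding centered sums are $o(n\log n)$.

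For a partition $\mathcal Q$, let $\Lambda^i(\mathcal Q)$ be the sum of $\lambda(A^i_e)$ over pairs within cells of $\mathcal Q$.

**Lemma 3.3.** *Whp, for every $i$ and every partition $\mathcal Q$ refining the true communities,*

$$\Lambda^i(\mathcal Q)=x\,\ell(\mathcal Q)\,n\log n+o(n\log n).$$

*Proof.* Condition on a balanced $\sigma_*$. Put $b:=\log(p/q)=o(\log n)$ and $h:=p(b-1+e^{-b})$, so that $msh=(2x+o(1))\log n$. On an intra-community pair, $\lambda(A_e^i)$ has mean $sh+O(ps^2)$. There are $(\ell(\mathcal Q)nm-n)/2$ pairs within cells, which gives the stated mean.

The range of $\lambda$ has length $b+O(ps)$. Since $b^2\le(2+b)(b-1+e^{-b})$, the total variance is $O((2+b)\,n\log n)$. Hence (B) controls the centered sum over the monochromatic intra-community pairs of every two-coloring of $[n]$.

Now color the cells of $\mathcal Q$ independently and uniformly with two colors. On intra-community pairs,

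$$\mathbf 1(\text{same cell})=2\,\mathbb P(\text{same color})-1.$$

The centered sum for $\mathcal Q$ is therefore at most three times the largest centered sum for a two-coloring, in absolute value. ∎

For $U\subseteq[n]$, let $\Psi^{ij}(U):=\sum_{e\subseteq U}\kappa(A^i_e,A^j_e)$.

**Lemma 3.4.** *Whp, for all $i<j$ and all $U$,*

$$\Psi^{ij}(U)\le\frac2K\sum_{v\in U}w_v\log n+o(n\log n).$$

*Equality holds, up to the error term, for the sets $U=\{v:w_v>t\}$.*

*Proof.* We have $\kappa(1,1)=\log(1/q)$, $\kappa(1,0)=-s(1-q)+O(s^2)$, and $\kappa(0,0)=q(1-q)s^2+O(qs^3)$.

In regime (D), an inter-community pair contributes mean $qs^2(\log(1/q)-1+q)+O(qs^3)$. By (1.4), the intra-community pairs change the total mean by $o(n)$. Since $\limsup q<1$, we have $nqs^2(1+\log(1/q))=O(\log n)$. The total variance is thus $O((1+\log(1/q))\,n\log n)$, and (B) gives

$$\Psi^{ij}(U)=y\,(|U|/n)^2\,n\log n+o(n\log n).$$

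Both claims follow, because the level sets are $\emptyset$ and $[n]$.

In regime (S), the pairs outside $H$ contribute $O(n)$ in expected total absolute value. Whp, $H$ has at most $(c+1)n$ edges, of which $o(n)$ are outside $H_0$. Therefore

$$\Psi^{12}(U)=\alpha\,e_{H_0}(U)\log n+o(n\log n),$$

where $e_{H_0}(U)$ counts edges inside $U$. The total load of $U$ is at least $e_{H_0}(U)$. Equality holds for upper level sets, since their boundary edges send all their mass outside. ∎

Define $g(w):=(w-1+\chi)_+-(w-1)_+\in[0,\chi]$, so that $\int g\,d\nu=\Gamma$.

**Lemma 3.5.** *In probability, the empirical law of the weights converges to $\nu$, and $\frac1n\sum_v(w_v-t)_+\to\Phi(t)$ for each $t$. Whp, $\frac1{|C|}\sum_{v\in C}g(w_v)=\Gamma+o(1)$ for every community $C$.*

*Proof.* Only regime (S) needs an argument. The graph $H_0$ converges locally in probability to a Poisson Galton–Watson tree, so [AS16] gives the first claim. Loads are bounded by degrees, which have bounded second moment, and this gives the second. The last claim follows from Chernoff's bound and a union bound, since $\sigma_*$ is independent of the weights and $m$ is polynomially large. ∎

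## 4 Analysis of the posterior (Algorithm 1)

### 4.1 A lower bound on the partition function

Let $S_*:=(K-1)\Phi(1)+K(x-x_*)_+$.

**Lemma 4.1.** *Whp, $Z\ge n^{nS_*-o(n)}$.*

*Proof.* In this proof, $\pi_*^i$ denotes the original random permutation. Let $W$ be a function of $X_*$, and for each value of $W$ let $R_W$ be a probability measure on the observations. By Markov's inequality, $R_W(Y)\le e^{2n}\,\mathbb P(Y\mid W)$ except with probability $e^{-2n}$. On this event,

$$Z\ge e^{-2n}\,\mathbb P(W)\,\frac{R_W(Y)}{\mathbb Q(Y)}. \tag{4.1}$$

We make two choices of $W$ for each $U\subseteq[n]$. Whp, (4.1) holds for all these choices simultaneously, so $U$ may depend on the data.

First let $W$ consist of the restrictions $\pi_*^i|_U$. Then $\mathbb P(W)\ge n^{-(K-1)|U|}$. Under $R_W$, give the true sites of pairs inside $U$ the density $T^{\rm out}$, and give all other variables their $\mathbb Q$-law, independently. Lemmas 3.1 and 3.2 yield

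$$\log(R_W/\mathbb Q)=\sum_{i<j}\Psi^{ij}(U)+O(n).$$

Taking $U=\{v:w_v>1\}$ and using Lemmas 3.4 and 3.5, we get $Z\ge n^{n(K-1)\Phi(1)-o(n)}$.

Next let $W$ also contain the labelings $\sigma_*\circ(\pi_*^i)^{-1}$ of all $K$ graphs. Put $u:=n-|U|$. By $j!\ge(j/e)^j$ and convexity,

$$\prod_C|C\setminus U|!\ge\Big(\frac{u}{ek}\Big)^u\ge m^ue^{-2n}.$$

Consequently,

$$\mathbb P(W)=k^{-n}\Big(\frac{\prod_C|C\setminus U|!}{n!}\Big)^{K-1}\ge k^{-Kn}\,m^{-(K-1)|U|}\,e^{-2Kn}.$$

Under $R_W$, give the true sites of pairs inside $U$ their actual law. Make all other variables independent, with mean $ps$ or $qs$ according to the labels in their own graph. If $\mathcal Q_*$ is the partition into true communities, then

$$\log(R_W/\mathbb Q)=\sum_{i<j}\Psi^{ij}(U)+\sum_i\Lambda^i(\mathcal Q_*)+O(n).$$

Take $U=\{v:w_v>1-\chi\}$. Lemmas 3.3–3.5 give $Z\ge n^{nS-o(n)}$ with

$$S=K(x-\chi)+(K-1)\Phi(1-\chi)=(K-1)\Phi(1)+K(x-x_*).\qquad ∎$$

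### 4.2 The part of a hypothesis not shared with the truth

Fix a hypothesis $X$, and put $U_{ij}:=\{v:\pi^i(v)=\pi^j(v)\}$. For each pair $e$, let

$$\mathcal E_e:=\{ij:e\not\subseteq U_{ij}\}.$$

If $e$ lies within a class of $\sigma$, let $M_e$ be the set of $i$ for which $\pi^i(e)$ joins two different true communities. Otherwise let $M_e:=\emptyset$. Write $D_e:=D_{M_e,\mathcal E_e}(a_e)$.

Let $\mathcal Q^i$ be the common refinement of the partitions given by $\sigma\circ(\pi^i)^{-1}$ and $\sigma_*$. For typical $X$, Lemma 3.1 gives

$$\log L(X)=\sum_e\log D_e+\sum_{i<j}\Psi^{ij}\big(\pi^i(U_{ij})\big)+\sum_i\Lambda^i(\mathcal Q^i)+O(n). \tag{4.2}$$

In regime (S) with $K=2$, we need a correction. Write $\pi:=\pi^2$, and classify its orbits on pairs as follows.

- An orbit is *fixed* if it is a pair of fixed points.
- It is *antipodal* if a power of $\pi$ exchanges the endpoints of one of its pairs. There is at most one such orbit per vertex cycle.
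- Otherwise it is *regular*. Its length is then at least $2$, and equals the least common multiple of the cycle lengths of its endpoints.

Let $N(\pi)$ count the regular orbits contained in $H$, and let $\mathrm{cyc}(\pi)$ count the vertex cycles of length at least $2$. Put $z:=1/q$. In all other cases, put $z:=1$ and $N=\mathrm{cyc}=0$. Define

$$\Xi(X):=z^{-N(\pi)}\prod_eD_e>0.$$

**Lemma 4.2.** *Uniformly over balanced $\sigma_*$ and $\sigma$, we have $\mathbb E[\Xi(X)\mid\sigma_*]\le e^{o(n)}$.*

*Proof.* The expectation of $\prod_eD_e$ is the $\mathbb Q$-expectation of its product with the densities (3.1) of all true sites. Each variable $A^i_e$ belongs to exactly one true site and one $X$-site. Expanding both products and using orthonormality gives

$$\mathbb E\Big[\prod_eD_e\,\Big|\,\sigma_*\Big]=\sum_I\omega(I).$$

Here $I$ ranges over sets of variables. The weight $\omega(I)$ is the product, over sites of both kinds, of the coefficient of the monomial formed by the variables of $I$ in that site.

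Call two variables adjacent if they share a site. Then $\omega$ is multiplicative over the connected components of $I$.

A monomial of degree one has coefficient $0$ or $\mu$. The coefficient can be nonzero only at an intra-community true site or at an $X$-site with $M_e\ne\emptyset$. Call these $O(nm)$ sites *flagged*. By the definition of $M_e$, no variable has a nonzero linear coefficient in both of its sites. Thus $\omega(J)=0$ when $|J|=1$, which settles $K=1$.

*Regime (D).* The expectation is at most $\exp(\sum_J|\omega(J)|)$, where $J$ ranges over nonempty connected sets. A coefficient of degree $j$ is at most $\gamma^j$ in absolute value. Hence $|\omega(J)|\le\gamma^{2|J|}$, where $\gamma^2\le n^{-1/2+o(1)}$.

There are at most $Kn^2(2eK)^j$ connected sets of size $j$. Sizes $j\ge3$ therefore contribute at most $n^{1/2+o(1)}$.

Consider a set of size two with nonzero weight. If its variables share only one site, then they lie in flagged sites of the other kind, and there are $O(nm)$ such sets. If they share both sites, then $\pi^i(e)=\pi^j(e)$ for some $ij\in\mathcal E_e$. In this case $(\pi^j)^{-1}\pi^i$ exchanges the endpoints of $e$, and there are $O(n)$ such sets. Size two thus contributes $O(nm\gamma^4)=o(n)$.

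*Regime (S), $K=2$.* The variables $\{A^1_e,A^2_e:e\in O\}$ of an orbit $O$ form a ring, in which true sites alternate with $X$-sites. The expectation of $\Xi$ factors over these rings. A connected set is either a whole ring or a proper arc.

Put $\zeta:=ps/q\le n^{-\Omega(1)}$. At a true site with parent probability $r_e$, the quadratic coefficient is $\gamma^2\,\mathbb E(\xi-q)^2\in[0,r_es/q]$. At an $X$-site it is $0$ or $\rho\le s$. A proper arc with nonzero weight has $j\ge2$ variables, ends at flagged sites, and has weight at most $\mu^2\zeta^{j-1}$. By (1.4), the total weight of all proper arcs is

$$O(nm\mu^2\zeta)=O\big(n\cdot mps^2\cdot(p/q)^2\big)=o(n).$$

The whole ring of a fixed orbit has weight zero. The whole rings of antipodal orbits have total weight at most $n\zeta^2=o(n)$.

For a regular orbit $O$, consider the contribution of the event $O\subseteq H$:

$$B(O):=\mathbb E\Big[\mathbf 1(O\subseteq H)\prod_{e\in O}D_e\,\Big|\,\sigma_*\Big]=\prod_{e\in O}\frac{r_es}{q}\cdot qs\,D_{M_e,\mathcal E_e}(1,1).$$

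We have $qs\,D_{M_e,\mathcal E_e}(1,1)=s(1+|M_e|(p-q))\in[s,3s]$. Hence the weight of the whole ring is at most $B(O)$, and $B(O)\le(3\zeta s)^2$.

The factor $z^{-N(\pi)}$ subtracts $(1-q)B(O)$ from the expectation for this ring. What remains of the whole-ring term is therefore at most $qB(O)$. These terms sum to $O(n^2q\zeta^2s^2)=o(n)$.

Each ring's expectation is at most the exponential of the sum of its arc weights and its bound for the whole-ring term. Multiplying over rings proves the lemma. ∎

The next lemma bounds the price of this correction.

**Lemma 4.3.** *In regime (S) with $K=2$, whp every permutation satisfies $N(\pi)\le\mathrm{cyc}(\pi)+o(n)$.*

*Proof.* Fix an integer $J\ge2$ and $\epsilon>0$. We may restrict to the event that $H$ has at most $(c+1)n$ edges. Let $n_i$ count the vertex cycles of length $i$, and let $N_i$ count the regular orbits of length $i$ contained in $H$. Put

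$$d_j:=\sum_{i=2}^j(i-1)(N_i-n_i).$$

We claim that whp $d_j\le\epsilon n$ for all $j\le J$ and all $\pi$.

Regular orbits of length at most $j$ involve only vertex cycles of length at most $j$. So, in bounding $d_j$, we may turn all longer cycles into fixed points. For given $n_2,\dots,n_j$, the number of such permutations is at most

$$\prod_{i}\frac{n^{in_i}}{n_i!}\le e^{Jn}\,n^{\sum_i(i-1)n_i}.$$

The number of ways to choose the orbits is at most $\prod_in^{2N_i}/N_i!\le e^{Jn}n^{\sum_iN_i}$.

Given $\sigma_*$, these disjoint orbits all lie in $H$ with probability at most $(ps^2)^{\sum_iiN_i}$. Here $ps^2=n^{-1+o(1)}$ and $\sum_iiN_i\le(c+1)n$. The expected number of configurations is thus at most $n^{-d_j+o(n)}$. There are polynomially many choices of the counts, so the claim follows.

Summation by parts now gives

$$\sum_{i=2}^J(N_i-n_i)=\sum_{j=2}^{J-1}\Big(\frac1{j-1}-\frac1j\Big)d_j+\frac{d_J}{J-1}\le\epsilon n.$$

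At most $(c+1)n/J$ orbits longer than $J$ lie in $H$. Let $\epsilon\to0$ and $J\to\infty$. ∎

### 4.3 Counting hypotheses

Let $V^i$ be the union of the cells of $\mathcal Q^i$ of size at least $\delta m$. For each $v$, partition $[K]$ into *blocks* according to the value of $\pi^i(v)$. Define

$$r_v:=K-\#\{\text{blocks}\},\qquad I_v:=\{i:\pi^i(v)\in V^i\},\qquad \beta_v:=\#\{\text{blocks meeting }I_v\},$$

and set

$$\mathrm{cost}(X):=\sum_v(r_v+\chi\beta_v).$$

**Lemma 4.4.** *For balanced $\sigma_*$,*

$$\sum_{X:\ \sigma\text{ balanced}}\mathbb P(X)\,z^{\mathrm{cyc}(\pi)}\,n^{\mathrm{cost}(X)}\le n^{o(n)}.$$

*Proof.* For each $i$, list the pairs (hypothesized label, true label) whose cell in $\mathcal Q^i$ has size at least $\delta m$. By balance, each label of either kind appears in at most $2/\delta$ listed pairs. There are therefore $e^{o(n)}$ possible lists. Fix the lists. Also fix the blocks and the set $I_v$ for every $v$, which can be done in $e^{O(n)}$ ways.

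Choose $\sigma$ first. Each $\sigma(v)$ has at most $k$ possible values. If the block containing $1$ meets $I_v$, then the lists leave at most $2/\delta$ values.

Next choose the common value of $\pi^i(v)$ on each of the other $K-1-r_v$ blocks. There are at most $n$ choices. If the block meets $I_v$, then the value lies in one of at most $2/\delta$ listed communities, which leaves at most $4m/\delta$ choices.

The number of hypotheses is thus at most

$$\prod_v k\,n^{K-1-r_v}\Big(\frac4{\delta k}\Big)^{\beta_v}.$$

To include the weight $z^{\mathrm{cyc}(\pi)}$, choose the non-fixed values of $\pi$ by following one cycle at a time. At each step, at most one choice closes the current cycle, and it has weight $z\le m$ by (1.4). The bound at each step is at least $m$, so it at most doubles.

Finally, $\mathbb P(X)\le k^{-n}n^{-(K-1)n}e^{Kn}$, $(4/\delta)^{Kn}=n^{o(n)}$, and $k=n^{\chi+o(1)}$. ∎

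Write $\ell^i:=\ell(\mathcal Q^i)$, and define the *score*

$$S(X):=x\sum_i\ell^i+\frac1n\Big(\sum_vw_vr_v-\mathrm{cost}(X)\Big).$$

**Lemma 4.5.** *Whp, the output of Algorithm 1 satisfies $S(X)\ge S_*-o(1)$.*

*Proof.* A block of size $j$ contains $\binom j2\le K(j-1)/2$ pairs. Moreover, $w_{\pi^i(v)}=w_v$ whenever $i<j$ and $v\in U_{ij}$, because the weights are constant in regime (D) and $i=1$ in regime (S). Lemma 3.4 therefore gives

$$\sum_{i<j}\Psi^{ij}\big(\pi^i(U_{ij})\big)\le\sum_vw_vr_v\log n+o(n\log n).$$

Combine this with (4.2) and Lemmas 3.3 and 4.3. Whp, every typical $X$ satisfies

$$L(X)\le\Xi(X)\,z^{\mathrm{cyc}(\pi)}\,n^{\mathrm{cost}(X)}\cdot n^{nS(X)+o(n)}.$$

The cost depends only on $X$ and $\sigma_*$. So Lemmas 4.2 and 4.4 and Markov's inequality show that whp

$$\sum_{X:\ \sigma\text{ balanced}}\mathbb P(X)\,\Xi(X)\,z^{\mathrm{cyc}(\pi)}\,n^{\mathrm{cost}(X)}\le n^{o(n)}.$$

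Fix $\epsilon>0$. By Lemma 4.1, the typical hypotheses with $S(X)<S_*-\epsilon$ have posterior mass at most $n^{-\epsilon n+o(n)}$. Lemma 3.2 completes the proof. ∎

### 4.4 Optimizing the score: Proof of Theorem 2.1

Work on the event that $\sigma_*$ is balanced and the conclusions of Lemma 3.5 hold. Put

$$f^i_C:=\frac{|V^i\cap C|}{|C|},\qquad \phi^i:=\frac1k\sum_C(f^i_C)^2\in[0,1].$$

The cells outside $V^i$ contribute at most $\delta$ to $\ell^i$. Hence

$$\ell^i\le\phi^i+o(1). \tag{4.3}$$

**One vertex.** Let $u_v:=|I_v|-\beta_v$, and define

$$\Delta_v:=(K-1)(w_v-1)_++\Big(1-\frac1K\Big)\sum_{i\in I_v}g(w_{\pi^i(v)})-(w_v-1)r_v-\chi u_v.$$

We claim that $\Delta_v\ge0$. Since $0\le u_v\le r_v\le K-1$,

$$(w_v-1)r_v+\chi u_v=(w_v-1+\chi)u_v+(w_v-1)(r_v-u_v)\le(K-1)(w_v-1)_++u_v\,g(w_v).$$

Also, $u_v\le(|I_v|-1)_+\le(1-1/K)|I_v|$. If $u_v>0$, then all the weights $w_{\pi^i(v)}$ equal $w_v$, since in regime (S) this forces $\pi(v)=v$. The claim follows.

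Summing the definition of $\Delta_v$ over $v$ and using Lemma 3.5, we obtain

$$S(X)=(K-1)\Phi(1)+x\sum_i\ell^i-\frac1n\sum_i\sum_{v\in V^i}\Big(\chi-\Big(1-\frac1K\Big)g(w_v)\Big)-\frac1n\sum_v\Delta_v+o(1). \tag{4.4}$$

**One community.** Write $f=f_C^i$. We claim that

$$\frac1{|C|}\sum_{v\in V^i\cap C}\Big(\chi-\Big(1-\frac1K\Big)g(w_v)\Big)\ge x_*f^2-o(1). \tag{4.5}$$

In regime (D), or when $K=1$, the left side equals $x_*f$ and the claim is immediate.

In regime (S) with $K=2$, the bound $g\le\chi$ and Lemma 3.5 show that the left side is at least $\chi f-\frac12\min(\chi f,\Gamma)-o(1)$. Considering the cases $\Gamma\le\chi f$ and $\Gamma>\chi f$ separately gives

$$\min(\chi f,\Gamma)-\Gamma f^2\le\chi f(1-f^2)\le2\chi f(1-f).$$

Rearranging yields $\chi f-\frac12\min(\chi f,\Gamma)\ge(\chi-\Gamma/2)f^2=x_*f^2$, which proves (4.5).

**The labels.** Insert (4.5) into (4.4) and apply Lemma 4.5. Whp, the output of Algorithm 1 satisfies

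$$\sum_i\Big[(x-x_*)_+-(x-x_*)\phi^i\Big]+x\sum_i(\phi^i-\ell^i)+\frac1n\sum_v\Delta_v\le o(1).$$

Each bracket and each $\Delta_v$ is nonnegative. By (4.3), $\phi^i-\ell^i\ge-o(1)$. Hence each bracket tends to zero, as do each $x(\phi^i-\ell^i)$ and $\frac1n\sum_v\Delta_v$.

- If $x>x_*$, then $x>0$, so $\phi^i\to1$ and $\ell^i\to1$. Thus $I_v=[K]$ for all but $o(n)$ vertices.
- If $x<x_*$, then $\phi^i\to0$, and so $\ell^i\to0$ by (4.3). Thus $I_v=\emptyset$ for all but $o(n)$ vertices.

This proves part 1.

**The matching.** Let $v$ be one of the vertices just described, so that $I_v=[K]$ if $t_*=1-\chi$, and $I_v=\emptyset$ if $t_*=1$. Then

$$\Delta_v\ge\tfrac12\big[(K-1)(w_v-t_*)_+-(w_v-t_*)r_v\big]\ge0. \tag{4.6}$$

Indeed, $\Delta_v$ equals the bracket when $I_v=\emptyset$. It also equals the bracket when $I_v=[K]$ and all $w_{\pi^i(v)}$ coincide, because then $u_v=r_v$. The remaining case is regime (S) with $I_v=[2]$ and $r_v=0$. There,

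$$\Delta_v\ge(w_v-1)_++\tfrac12g(w_v)\ge\tfrac12(w_v-1+\chi)_+.$$

The bracket in (4.6) is at least $\eta$ if $w_v>t_*+\eta$ and $r_v<K-1$. It is also at least $\eta$ if $w_v<t_*-\eta$ and $r_v>0$. Since $\sum_v\Delta_v=o(n)$, only $o(n)$ vertices are of either kind.

Finally, $r_v=K-1$ means that all matches of $v$ are correct, while $r_v=0$ implies that none is. This proves part 2. ∎

## 5 Proof of Theorem 1.1

Use Algorithm 1. Suppose that $x>x_*$, and put $m':=(1+\delta)m$. Whp, both $\sigma$ and $\sigma_*$ are balanced. If $n'$ vertices lie in cells of $\mathcal Q^1$ of size at most $m'/2$, then

$$nm\,\ell(\mathcal Q^1)\le m'(n-n'/2).$$

Theorem 2.1 thus gives $n'=o(n)$. Each class of $\sigma$ or of $\sigma_*$ contains at most one cell larger than $m'/2$. These cells define a partial bijection between the two label sets, under which $n-o(n)$ vertices are labeled correctly. This proves part 1.

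For every $\eta>0$, Theorem 2.1 and Lemma 3.5 give $\mathsf{ov}(\pi^i,\pi^i_*)\ge\nu((t_*+\eta,\infty))-o(1)$ whp. Letting $\eta\downarrow0$ proves part 2. ∎

## 6 Impossibility: Proof of Theorem 1.2

We use that $X_*$ and the output $X$ of Algorithm 1 are independent and identically distributed given $Y$. Any independent randomness used by an estimator may be included in $Y$.

**Community recovery.** Let $x<x_*$. For ordered pairs $(u,v)\in[n]^2$, define

$$P_{uv}:=\mathbb P\big(\sigma_*\text{ is balanced and }\sigma_*(u)=\sigma_*(v)\mid Y\big).$$

Since $\ell(\mathcal Q^1)\le2$ when $\sigma_*$ is balanced, Theorem 2.1 gives

$$\mathbb E\sum_{u,v}P_{uv}^2=nm\,\mathbb E\big[\ell(\mathcal Q^1)\,\mathbf 1(\sigma,\sigma_*\text{ balanced})\big]=o(nm). \tag{6.1}$$

Fix an estimator $\widehat\sigma$ and $\epsilon>0$. Let $\widehat E$ be the set of ordered pairs that lie in a common class of $\widehat\sigma$ of size at most $4m/\epsilon$. Then $|\widehat E|\le4nm/\epsilon$.

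Suppose that $\sigma_*$ is balanced and $\mathsf{ov}(\widehat\sigma,\sigma_*)\ge\epsilon$. There are at most $\epsilon k/4$ larger classes, and each contains at most $2m$ correctly labeled vertices. The smaller classes therefore contain at least $\epsilon n/2$ correctly labeled vertices. By Cauchy–Schwarz, at least $\epsilon^2nm/4$ pairs of $\widehat E$ lie within true communities. Hence

$$\frac{\epsilon^2nm}{4}\,\mathbb P\big(\sigma_*\text{ balanced},\ \mathsf{ov}(\widehat\sigma,\sigma_*)\ge\epsilon\big)\le\mathbb E\sum_{(u,v)\in\widehat E}P_{uv}\le\Big(\frac{4nm}{\epsilon}\,\mathbb E\sum_{u,v}P_{uv}^2\Big)^{1/2}.$$

The right side is $o(nm)$ by (6.1), which proves part 1.

**Graph matching.** Fix an estimator $\widehat\pi$ of $\pi_*^i$ and $\eta>0$. Let

$$\mathcal A:=\{v:\widehat\pi(v)=\pi_*^i(v),\ w_v<t_*-\eta\}.$$

Given $Y$, draw an independent copy of $X_*$ together with its weights. Call its hypothesis $X$ and its corresponding set $\mathcal A'$. Every $v\in\mathcal A\cap\mathcal A'$ satisfies $\pi^i(v)=\pi_*^i(v)$ and $w_v<t_*-\eta$. By Theorem 2.1,

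$$\frac{(\mathbb E|\mathcal A|)^2}{n}\le\mathbb E\sum_v\mathbb P(v\in\mathcal A\mid Y)^2=\mathbb E|\mathcal A\cap\mathcal A'|=o(n).$$

Thus $|\mathcal A|=o(n)$ whp. Lemma 3.5 then gives $\mathsf{ov}(\widehat\pi,\pi_*^i)\le\nu([t_*-\eta,\infty))+o(1)$ whp. Letting $\eta\downarrow0$ proves part 2. ∎
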